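\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{standing}[theorem]{Standing Assumptions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Kaplansky's Test Problem in von Neumann Algebras}
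\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L10; Secondary 47C15, 47A45.}
\keywords{Similarity, Kaplansky's test problems, $\mathrm{II}_1$ factors, McDuff factors, range functions, fibers}

\begin{abstract}
Kaplansky's second test problem asks whether two elements $T$ and $S$ of an algebra are similar whenever $T\oplus T$ and $S\oplus S$ are. We solve it for all von Neumann algebras with separable predual: the answer is affirmative exactly for the subhomogeneous ones. In particular it is negative in every such factor of type $\mathrm{II}$ or $\mathrm{III}$, including the hyperfinite $\mathrm{II}_1$ factor. The earlier counterexamples were confined to type $\mathrm{I}$. We also show that the answer is affirmative in the ultrapower of a separable $\mathrm{II}_1$ factor if and only if the factor is McDuff. One direction of this last result uses the recent solution of the generator problem.
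\end{abstract}

\maketitle

\section{Introduction}

Two elements $T$ and $S$ of a unital algebra are {\it similar} if $XT=SX$ for an invertible element $X$ of that algebra. {\it Kaplansky's second test problem} asks whether this must happen as soon as the diagonal matrices $T\oplus T$ and $S\oplus S$ are similar. Kaplansky \cite{K} posed the question for abelian groups, as a check on any proposed structure theory. Kadison and Singer \cite{KS} brought it to operator theory and answered it affirmatively for unitary equivalence. See \cite{Az} for other operator algebraic versions.

For similarity inside a von Neumann algebra, progress is recent and mostly concerns type $\mathrm{I}$. Aouichaoui \cite{A} gave a counterexample in the algebra of all bounded operators on a separable Hilbert space. Extending results of Jiang, Ma, Shi and Zhang, he also proved that in a finite type $\mathrm{I}$ algebra the answer is affirmative exactly when the orders of the homogeneous summands are bounded. The only result that we know beyond type $\mathrm{I}$ is a positive one. Fang, Jiang, Ma and Shi \cite{FJMS} answered the question affirmatively for a class of weighted shifts in the hyperfinite $\mathrm{II}_1$ factor $\RR$.

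A type $\mathrm{I}$ counterexample cannot simply be embedded in a factor of type $\mathrm{II}$ or $\mathrm{III}$. The embedding replaces $T$ by $T\otimes 1$, where $1$ is the unit of an algebra that contains the $2\times2$ matrices unitally. Thus it doubles $T$ and $S$, and they become similar. This obstacle is real: we will see that the ultrapower of $\RR$ contains no counterexample at all.

In this paper we settle the problem for every von Neumann algebra $\M$ with separable predual. The answer is affirmative if and only if $\M$ is subhomogeneous (Theorem \ref{main}). In all other cases there are counterexamples in which the similarity between $T\oplus T$ and $S\oplus S$ has condition number arbitrarily close to $1$. This follows from a more general fact. For any closed manifold, the semigroup of complex vector bundles over it embeds in the semigroup of similarity classes of matrices over $\M$ (Theorem \ref{realization}).

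We then prove that the ultrapower of a $\mathrm{II}_1$ factor $\M$ with separable predual passes Kaplansky's test if and only if $\M\cong\M\,\overline{\otimes}\,\RR$ (Theorem \ref{ultra}). The ``only if'' part uses the solution of the generator problem in the preprint \cite{O}. Nothing else in the paper depends on that preprint.

Some of our ingredients have a long history. Vector bundles are a classical source of modules that violate cancellation \cite{Sw}, and they have served as invariants of operators since Cowen and Douglas \cite{CD}. We describe them by range functions, a term due to Helson \cite{H}, and we restrict them to finite sets with the quotient norms familiar from Nevanlinna--Pick interpolation. The step that takes us past type $\mathrm{I}$ is a perturbation which forces the entries of every similarity into an algebra that has a character. The similarity can then be evaluated on a single scalar fiber.

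The plan is as follows. Section \ref{background} collects notation and known facts. In Section \ref{matrices} we attach matrices to range functions and determine when they are uniformly similar. In Section \ref{algebras} we carry these matrices into von Neumann algebras and obtain the classification. Section \ref{ultrapowers} deals with ultrapowers.

\section{Background on von Neumann Algebras}\label{background}

Here we fix the notation and state the results that will be used later. Our general references are \cite{KR} for operator algebras and \cite{Hu} for vector bundles.

\subsection{Similarity}\noindent

We write $M_n$ for the complex $n\times n$ matrices, and $M_n(\A)=M_n\otimes\A$. For elements $T,S$ of a unital $C^*$-algebra $\A$, let
$$\kappa(T,S)=\inf\big\{\|X\|\,\|X^{-1}\| : X\in\A \text{ is invertible and } XT=SX\big\},$$
with $\inf\emptyset=\infty$. We write $T\sim S$ if $\kappa(T,S)<\infty$. The same notation applies to operators on two Hilbert spaces of the same finite dimension. In that case a finite infimum is attained. The direct sum of $k$ copies of $T$ is denoted by $T^{(k)}\in M_k(\A)$.

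\begin{definition}
The algebra $\A$ has the {\it Kaplansky property} if, for all $T,S\in\A$, the relation $T\oplus T\sim S\oplus S$ in $M_2(\A)$ implies $T\sim S$ in $\A$.
\end{definition}

A von Neumann algebra is {\it subhomogeneous} if it is a finite direct sum of algebras $M_n(\A)$ with $\A$ abelian. The next result is due to Aouichaoui \cite{A}. We include a short proof for completeness.

\begin{proposition}\label{positive}
A subhomogeneous von Neumann algebra with separable predual has the Kaplansky property.
\end{proposition}

\begin{proof}
We claim that, given $n$ and $K$, there is $L$ such that $\kappa(A\oplus A,B\oplus B)\leq K$ implies $\kappa(A,B)\leq L$ for all $A,B\in M_n$.

Suppose instead that $\kappa(A_i,B_i)\to\infty$, while $W_i(A_i\oplus A_i)=(B_i\oplus B_i)W_i$ with $\|W_i\|\leq1$ and $\|W_i^{-1}\|\leq K$. Let $\CC_i\subseteq M_{2n}$ be the commutant of $A_i\oplus B_i$. It contains $e=1\oplus0$ and $f=0\oplus 1$. The four blocks of $W_i$ can be viewed as elements of $f\CC_ie$, and those of $W_i^{-1}$ as elements of $e\CC_if$.

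Along a subsequence, $W_i$ and $W_i^{-1}$ converge, and $\CC_i$ converges in a Grassmannian to a subalgebra $\CC$ containing $e$ and $f$. The limit of $W_i$ gives an isomorphism of right $\CC$-modules $e\CC\oplus e\CC\cong f\CC\oplus f\CC$. By the Krull--Schmidt theorem $e\CC\cong f\CC$, so $f\CC e$ contains an element that is invertible as an $n\times n$ matrix. Approximating it by elements of $f\CC_ie$, we see that $\kappa(A_i,B_i)$ is eventually bounded along the subsequence. This contradiction proves the claim.

It is enough to treat the algebra $L^\infty(\Omega,M_n)$. If $T\oplus T\sim S\oplus S$ there, the claim gives $L$ with $\kappa(T(x),S(x))\leq L$ for a.e. $x\in\Omega$. The set of $X\in M_n$ with $\|X\|\leq1$ and $\|X^{-1}\|\leq L$ is compact, and the relation $XA=BX$ is closed. Hence a solution $X$ in this set can be selected as a Borel function of those pairs $(A,B)$ for which one exists. Composing with $x\mapsto(T(x),S(x))$ gives $T\sim S$.
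\end{proof}

\subsection{Corners and Characters}\noindent

A {\it corner} of a von Neumann algebra $\M$ is an algebra $e\M e$, where $e\in\M$ is a nonzero projection.

\begin{lemma}\label{room}
If $\M$ is not subhomogeneous, there are pairwise orthogonal projections $q_n\in\M$, $n\geq1$, such that $q_n\M q_n\cong M_n(\A_n)$ for some corners $\A_n$ of $\M$.
\end{lemma}

\begin{proof}
Suppose that $\M$ has a nonzero central summand which is properly infinite or of type $\mathrm{II}_1$. By repeated halving, this summand contains orthogonal nonzero projections $q_n$ whose corners are of the same kind. Each $q_n$ is then a sum of $n$ equivalent orthogonal projections.

Otherwise $\M$ is finite of type $\mathrm{I}$, with homogeneous summands of unbounded order. Choose distinct summands so that the $n$th one has order at least $n$, and let $q_n$ be a sum of $n$ of its diagonal matrix units.
\end{proof}

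A {\it character} of a unital algebra is a unital homomorphism into $\C$.

\begin{lemma}\label{character}
Let $\chi$ be a character of a closed unital subalgebra $\B$ of a $C^*$-algebra. Applied entrywise, $\chi$ is a contractive homomorphism from $M_n(\B)$ to $M_n$.
\end{lemma}

\begin{proof}
Since $\|\chi\|=\chi(1)=1$, the Hahn--Banach theorem extends $\chi$ to a state. States are completely contractive.
\end{proof}

\subsection{Ultrapowers}\noindent

Throughout, $\w$ is a fixed free ultrafilter on $\N$. Let $\M$ be a $\mathrm{II}_1$ factor with trace $\tau$, and put $\|x\|_2=\tau(x^*x)^{1/2}$. The {\it ultrapower} $\M^\w$ is the quotient of $\ell^\infty(\M)$ by the sequences with $\lim_{i\to\w}\|x_i\|_2=0$. It is a $\mathrm{II}_1$ factor that contains $\M$ as a von Neumann subalgebra. The factor $\M$ is {\it McDuff} if $\M\cong\M\,\overline{\otimes}\,\RR$. We will need two theorems.

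\begin{theorem}[McDuff \cite{Mc}]\label{mcduff}
A $\mathrm{II}_1$ factor $\M$ with separable predual is McDuff if and only if $\M'\cap\M^\w$ is not abelian.
\end{theorem}

\begin{theorem}[\cite{O}]\label{generator}
Every $\mathrm{II}_1$ factor with separable predual is generated by two self-adjoint elements.
\end{theorem}

\section{Range Functions and Matrices}\label{matrices}

In this section we associate a sequence of matrices with each vector bundle, in such a way that the bundle can be recovered from the sequence up to uniform similarity.

\begin{standing}\label{standing}
The following data are fixed from now on.
\begin{enumerate}
\item[$\bullet$] $Z$ is a closed connected smooth manifold of positive dimension, embedded in a torus $\TT^m$.
\item[$\bullet$] $z_1,z_2,\dots$ is a dense sequence of distinct points of $Z$, and $Z_n=\{z_1,\dots,z_n\}$.
\item[$\bullet$] $0<\eta\leq1$, and $\rho(k)=(1+\eta|k|)^m$ for $k\in\Z^m$.
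\end{enumerate}
\end{standing}

Using a tubular neighborhood and a cutoff, we extend smooth matrix functions from $Z$ to $\TT^m$ without increasing their supremum norm.

\subsection{Preliminaries}\noindent

Let $\HH$ be the Hilbert space of functions on $\TT^m$ with
$$\|f\|^2=\sum_{k\in\Z^m}\rho(k)^2|\widehat f(k)|^2<\infty.$$
It contains the smooth functions. Since $\sum_k\rho(k)^{-2}<\infty$, its elements are continuous and point evaluations are bounded on it.

\begin{lemma}\label{multiplier}
Let $U$ be a smooth $p'\times p$ matrix function on $\TT^m$. Multiplication by $U$ maps $\HH^p$ to $\HH^{p'}$ with norm at most
$$b(U)=\|U\|_\infty+\sum_{l\in\Z^m}(\rho(l)-1)\|\widehat U(l)\|.$$
Moreover, $b(U^*)=b(U)<\infty$, and $b(U)\to\|U\|_\infty$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Given $f\in\HH^p$, define $h$ by $\widehat h=\rho\widehat f$, so that $\|h\|_{L^2}=\|f\|$. Then
$$\rho(k)\widehat{Uf}(k)=\widehat{Uh}(k)+\sum_l\Big(\frac{\rho(k)}{\rho(k-l)}-1\Big)\widehat U(l)\widehat h(k-l).$$
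The quotient $\rho(k)/\rho(k-l)$ lies between $1/\rho(l)$ and $\rho(l)$, so it differs from $1$ by at most $\rho(l)-1$. Taking $\ell^2$ norms in $k$ gives the bound. The remaining assertions follow from the evenness of $\rho$, the rapid decay of $\widehat U$, and dominated convergence.
\end{proof}

Let $\HH_n$ be the $n$-dimensional Hilbert space of all functions on $Z_n$, with the quotient norm
$$\|f\|=\min\{\|F\|: F\in\HH,\ F|_{Z_n}=f\}.$$

\subsection{The Matrices of a Range Function}\noindent

\begin{definition}
A {\it smooth range function} of rank $r\geq1$ is a map $J$ from $Z$ to the $r$-dimensional subspaces of some $\C^p$, such that the orthogonal projection onto the {\it fiber} $J(z)$ depends smoothly on $z$.
\end{definition}

We write $J\cong J'$ if $J$ and $J'$ are isomorphic as continuous complex vector bundles. In that case smoothing and polar decomposition give a smooth matrix function $U$ such that $U(z)$ is a partial isometry from $J(z)$ onto $J'(z)$ for each $z\in Z$. Every nonzero complex vector bundle over $Z$ is isomorphic to a smooth range function, and there are only countably many isomorphism classes.

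For a smooth range function $J$, define
$$V_n(J)=\{f\in\HH_n^p: f(z)\in J(z)\text{ for all } z\in Z_n\},$$
and let $A_n(J)$ be the operator on $V_n(J)$ given by
$$(A_n(J)f)(z_j)=j\,f(z_j),\qquad 1\leq j\leq n.$$
The space $V_n(J)$ has dimension $rn$, and $A_n(J)$ is diagonalizable with eigenvalues $1,\dots,n$, each of multiplicity $r$. Its norm is at most the norm $c_n$ of the same multiplication on $\HH_n$, which does not depend on $J$. Clearly
\begin{equation}\label{additive}
A_n(J\oplus J')=A_n(J)\oplus A_n(J').
\end{equation}

If $J$ and $J'$ have the same rank, then $A_n(J)\sim A_n(J')$ for every $n$. The condition numbers carry more information.

\begin{theorem}\label{bundles}
Let $J$ and $J'$ be smooth range functions of the same rank. The following are equivalent:
\begin{enumerate}
\item[(i)] $J\cong J'$.
\item[(ii)] $\sup_n\kappa(A_n(J),A_n(J'))<\infty$.
\end{enumerate}
Moreover, when they hold, the supremum in {\rm(ii)} tends to $1$ as $\eta\to0$.
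\end{theorem}

\begin{proof}
$(i)\Rightarrow(ii)$ Let $U$ be a smooth field of partial isometries from $J$ onto $J'$, extended to $\TT^m$ with $\|U\|_\infty=1$. Multiplication by $U$ and by $U^*$ are mutually inverse maps between $V_n(J)$ and $V_n(J')$, and they intertwine $A_n(J)$ and $A_n(J')$. By Lemma \ref{multiplier}, applied to extensions of minimal norm, both have norm at most $b(U)$. This proves (ii) and the last assertion.

$(ii)\Rightarrow(i)$ Choose intertwiners $X_n:V_n(J)\to V_n(J')$ with $\|X_n\|$ and $\|X_n^{-1}\|$ bounded in $n$. The eigenspace for the eigenvalue $j$ consists of the functions supported at $z_j$. Therefore $X_n$ acts fiber by fiber:
$$(X_nf)(z)=x_n(z)f(z),\qquad z\in Z_n,$$
where $x_n(z):J(z)\to J'(z)$ is a linear isomorphism.

Let $P$ and $P'$ be the projections of $J$ and $J'$, extended smoothly to $\TT^m$. On $Z_n$ define the matrix functions $u_n=x_nP$ and $v_n=x_n^{-1}P'$. The columns of $P|_{Z_n}$ belong to $V_n(J)$, with norms bounded in $n$, and $X_n$ maps them to the columns of $u_n$. So the entries of $u_n$ have extensions to $\TT^m$ that are bounded in $\HH$, uniformly in $n$. The same is true for $v_n$.

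Along a subsequence these extensions converge weakly in $\HH$, hence pointwise, to continuous matrix functions $u$ and $v$. At each point $z_j$ we obtain
$$u=P'uP,\qquad v=PvP',\qquad vu=P,\qquad uv=P'.$$
By continuity these identities hold on all of $Z$. Thus $u$ is an isomorphism from $J$ onto $J'$.
\end{proof}

\section{Similarity in von Neumann Algebras}\label{algebras}

We now place the matrices $A_n(J)$ in the corners given by Lemma \ref{room}. If $\A$ contains $M_2$ unitally, then $\kappa(A\otimes1,B\otimes1)\leq\kappa(A\oplus A,B\oplus B)$ in $M_N(\A)$ for all $A,B\in M_N$. So tensoring with the unit loses the information that we need, and a different embedding is required.

\subsection{Scalar Fibers}\noindent

\begin{definition}\label{def-fiber}
A unital $C^*$-algebra $\A$ {\it has a scalar fiber} if there is a sequence of contractions $G_k\in\A$ such that the algebra
$$\B=\{(Y_k)\in\ell^\infty(\A): Y_kG_k=G_kY_k \text{ for all } k\}$$
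has a character $\chi$.
\end{definition}

The algebra $\B$ is closed and unital, but it need not be self-adjoint. It contains the bounded scalar sequences. On these, $\chi$ is the limit along an ultrafilter, possibly principal, which we denote by $\U$.

\begin{lemma}\label{separable}
Every nonzero von Neumann algebra $\A$ with separable predual has a scalar fiber.
\end{lemma}

\begin{proof}
Take a maximal abelian self-adjoint subalgebra $\mathcal D$ of $\A$. It has separable predual, so it is generated by one self-adjoint contraction $G$. With $G_k=G$ for all $k$, we get the commutative $C^*$-algebra $\B=\ell^\infty(\mathcal D)$, which has a character.
\end{proof}

The next theorem is the source of all our counterexamples.

\begin{theorem}\label{realization}
Let $\M$ be a von Neumann algebra with pairwise orthogonal projections $q_n$, $n\geq1$, such that $q_n\M q_n\cong M_n(\A_n)$ and each $\A_n$ has a scalar fiber. Then one can assign to each smooth range function $J$ of rank $r$ an element $T_J\in M_r(\M)$ so that:
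\begin{enumerate}
\item[(i)] $T_{J\oplus J'}$ is unitarily equivalent to $T_J\oplus T_{J'}$.
\item[(ii)] For $J$ and $J'$ of the same rank, $T_J\sim T_{J'}$ if and only if $J\cong J'$.
\item[(iii)] For $J$ and $J'$ of the same rank, $\kappa(T_J,T_{J'})\leq\sup_n\kappa(A_n(J),A_n(J'))$.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{transfer}
Let $\A$, $G_k$, $\chi$ and $\U$ be as in Definition \ref{def-fiber}. For a diagonalizable matrix $A\in M_N$ with integer eigenvalues, put
$$A^{[k]}=A\otimes1+\tfrac14\,(1\otimes G_k)\in M_N(\A).$$
If $A,B\in M_N$ are two such matrices, then $\kappa(A^{[k]},B^{[k]})\leq\kappa(A,B)$ for all $k$, and
$$\lim_{k\to\U}\kappa(A^{[k]},B^{[k]})=\kappa(A,B).$$
\end{lemma}

\begin{proof}
If $XA=BX$, then $X\otimes1$ intertwines $A^{[k]}$ and $B^{[k]}$. This gives the inequality.

Let $\phi$ be the holomorphic function equal to $j$ on the disc $|\zeta-j|<1/2$, for each $j\in\Z$. Diagonalizing $A$ turns $A^{[k]}$ into a direct sum of elements $j+G_k/4$. Hence $\phi(A^{[k]})=A\otimes1$, and likewise $\phi(B^{[k]})=B\otimes 1$. So an invertible $X$ with $XA^{[k]}=B^{[k]}X$ satisfies
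\begin{equation}\label{split}
X(A\otimes1)=(B\otimes1)X\qquad\text{and}\qquad X(1\otimes G_k)=(1\otimes G_k)X.
\end{equation}
The second identity says that the entries of $X$, and those of $X^{-1}$, commute with $G_k$.

Now suppose that the limit is less than some $K<\infty$. Then the set $I=\{k:\kappa(A^{[k]},B^{[k]})<K\}$ belongs to $\U$. For $k\in I$ choose an invertible intertwiner $X_k$ with $\|X_k\|\leq1$ and $\|X_k^{-1}\|\leq K$, and let $Y_k=X_k^{-1}$. For $k\notin I$ let $X_k=Y_k=0$.

The sequences $(X_k)$ and $(Y_k)$ are elements of $M_N(\B)$. Let $x,y\in M_N$ be their images under $\chi$. Since $\chi$ takes the value $1$ at the indicator of $I$, we have $xy=yx=1$. By \eqref{split}, $xA=Bx$. By Lemma \ref{character}, $\|x\|\leq1$ and $\|y\|\leq K$. Therefore $\kappa(A,B)\leq K$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realization}]
By choosing an orthonormal basis of $V_n(J)$, we regard $A_n(J)$ as an element of $M_{rn}$. Using the scalar fiber of $\A_n$, we form
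$$A_n(J)^{[k]}\in M_{rn}(\A_n)=M_r(q_n\M q_n).$$
Let $J_1,J_2,\dots$ represent all the isomorphism classes of smooth range functions. An ultrafilter is closed under finite intersections, so Lemma \ref{transfer} gives, for each $n$, an index $k_n$ such that
\begin{equation}\label{choice}
\kappa\big(A_n(J_a)^{[k_n]},A_n(J_b)^{[k_n]}\big)\geq\tfrac12\,\kappa\big(A_n(J_a),A_n(J_b)\big)
\end{equation}
whenever $a,b\leq n$ and $J_a$, $J_b$ have the same rank.

Let $Q_n=1\otimes q_n\in M_r(\M)$, and define
\begin{equation}\label{def-T}
T_J=\sum_{n\geq1}3^{-n}\Big(Q_n+\frac{A_n(J)^{[k_n]}}{4(c_n+1)}\Big).
\end{equation}
The fraction has norm at most $1/4$, so the series converges in norm. Item (i) follows from \eqref{additive}.

For (iii), assume that the supremum is a finite number $K$. Choose $X_n\in M_{rn}$ with $X_nA_n(J)=A_n(J')X_n$ and $\|X_n\|=\|X_n^{-1}\|\leq K^{1/2}$. Then the strongly convergent sum
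\begin{equation}\label{def-X}
X=\sum_n X_n\otimes1+\Big(1-\sum_nQ_n\Big)
\end{equation}
is invertible in $M_r(\M)$ and satisfies $XT_J=T_{J'}X$ and $\|X\|\,\|X^{-1}\|\leq K$. Together with Theorem \ref{bundles}, this also shows that $J\cong J'$ implies $T_J\sim T_{J'}$.

It remains to prove the converse in (ii). By what we have just shown, we may assume that $J=J_a$ and $J'=J_b$. Let $D_n$ be the closed disc with center $3^{-n}$ and radius $3^{-n}/4$. It is disjoint from the compact set $E_n=\{0\}\cup\bigcup_{l\neq n}D_l$.

At a point $\zeta\notin D_l$, the resolvent of the $l$th block of \eqref{def-T} has norm at most $1/\operatorname{dist}(\zeta,D_l)$. So the part of $T_J$ under $Q_n$ has its spectrum in $D_n$, and the part under $1-Q_n$ has its spectrum in $E_n$. Hence $Q_n$ is the Riesz idempotent of $T_J$ associated with $D_n$. The same holds for $T_{J'}$.

If $X$ is invertible and $XT_J=T_{J'}X$, it follows that $X$ commutes with $Q_n$. Then $XQ_n$ is a similarity between $A_n(J)^{[k_n]}$ and $A_n(J')^{[k_n]}$ in $M_r(q_n\M q_n)$. By \eqref{choice},
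$$\kappa(A_n(J),A_n(J'))\leq2\,\|X\|\,\|X^{-1}\|\qquad\text{for } n\geq\max(a,b).$$
The left side is finite for the remaining $n$ as well. Theorem \ref{bundles} now gives $J\cong J'$.
\end{proof}

\subsection{Algebras with Separable Predual}\noindent

We can now prove the classification.

\begin{theorem}\label{main}
Let $\M$ be a von Neumann algebra with separable predual. The following are equivalent:
\begin{enumerate}
\item[(i)] $\M$ is subhomogeneous.
\item[(ii)] $\M$ has the Kaplansky property.
\item[(iii)] If $T,S\in\M$ and $T\oplus T\sim T\oplus S\sim S\oplus S$, then $T\sim S$.
\end{enumerate}
Moreover, if these conditions fail and $\e>0$, there are $T,S\in\M$ which are not similar although $\kappa(T\oplus T,S\oplus S)<1+\e$.
\end{theorem}

\begin{proof}
The implication $(i)\Rightarrow(ii)$ is Proposition \ref{positive}, and $(ii)\Rightarrow(iii)$ is trivial.

Suppose that $\M$ is not subhomogeneous. Its corners have separable predual, so by Lemmas \ref{room} and \ref{separable} the hypothesis of Theorem \ref{realization} holds.

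Let $Z=S^5$ be the unit sphere of $\C^3$. Let $J(z)=z^\perp$, and let $J'$ be the constant range function $\C^2$. The bundle $J$ is not trivial. Otherwise the principal $U(2)$-bundle $U(3)\to S^5$ would have a section, and $U(3)$ would be homeomorphic to $S^5\times U(2)$. This is impossible, because $\pi_4(U(3))=0$ and $\pi_4(U(2))=\Z/2\Z$. On the other hand $\pi_4(U(4))=0$, so every complex bundle of rank $4$ over $S^5$ is trivial. In particular
$$J\oplus J\cong J\oplus J'\cong J'\oplus J'.$$

Since $J$ and $J'$ have rank $2$, Theorem \ref{realization} produces elements of $M_2(\M)$. To obtain elements of $\M$, we apply it to a smaller corner. For each $n$, split $q_{2n}$ into two equivalent projections $p_n$ and $p_n'$, each a sum of $n$ diagonal matrix units of $M_{2n}(\A_{2n})$. Let $p=\sum_np_n$ and $p'=\sum_np_n'$. The corner $p\M p$ satisfies the hypothesis of Theorem \ref{realization} with the projections $p_n$, and
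$$M_2(p\M p)\cong(p+p')\M(p+p')\subseteq\M.$$
Form $T_J$ and $T_{J'}$ in this corner, and set
$$T=T_J-(1-p-p'),\qquad S=T_{J'}-(1-p-p').$$

By Theorem \ref{realization}, $T\oplus T\sim T\oplus S\sim S\oplus S$, where each similarity is extended by the identity on the complementary corner. The projection $1-p-p'$ is the Riesz idempotent of both $T$ and $S$ at the point $-1$. So a similarity between $T$ and $S$ would restrict to one between $T_J$ and $T_{J'}$, and there is none. Hence (iii) fails.

Finally, by Theorem \ref{bundles} we may choose $\eta$ at the outset so small that
$$\sup_n\kappa\big(A_n(J\oplus J),A_n(J'\oplus J')\big)<1+\e.$$
The last assertion then follows from items (i) and (iii) of Theorem \ref{realization}. Here we scale the similarity so that it and its inverse have the same norm, before extending it by the identity.
\end{proof}

\begin{corollary}
No factor of type $\mathrm{II}_1$, $\mathrm{II}_\infty$ or $\mathrm{III}$ with separable predual has the Kaplansky property.
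\end{corollary}

Other manifolds give other patterns. For $\M=B(H)$ and $q=2$, the next statement is in \cite{A}.

\begin{corollary}
Let $\M$ be a von Neumann algebra with separable predual that is not subhomogeneous, and let $q\geq2$. There are $T,S\in\M$ such that $T^{(k)}\sim S^{(k)}$ if and only if $q$ divides $k$.
\end{corollary}

\begin{proof}
Let $Z$ be a three-dimensional lens space with $H^2(Z,\Z)=\Z/q\Z$. Let $J$ be a line bundle whose first Chern class generates this group, and let $J'$ be the trivial line bundle. Over a three-dimensional manifold, complex bundles are classified by their rank and first Chern class. So the sum of $k$ copies of $J$ is trivial exactly when $q$ divides $k$. Take $T=T_J$ and $S=T_{J'}$ in Theorem \ref{realization}.
\end{proof}

\section{Ultrapowers and McDuff Factors}\label{ultrapowers}

The separability assumption cannot be removed from Theorem \ref{main}. For ultrapowers, the answer to Kaplansky's question depends on the factor.

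\begin{theorem}\label{ultra}
Let $\M$ be a $\mathrm{II}_1$ factor with separable predual. The following are equivalent:
\begin{enumerate}
\item[(i)] $\M$ is McDuff.
\item[(ii)] $\M^\w$ has the Kaplansky property.
\item[(iii)] If $T,S\in\M$ and $T\oplus T\sim S\oplus S$ in $M_2(\M)$, then $T\sim S$ in $\M^\w$.
\end{enumerate}
\end{theorem}

Lemma \ref{separable} does not apply to ultrapowers. We replace it by a construction in which the elements $G_k$ are far from normal.

\begin{lemma}\label{nonmcduff}
Let $\NN$ be a $\mathrm{II}_1$ factor with separable predual that is not McDuff. Then $M_4(\NN^\w)$ has a scalar fiber, and the elements $G_k$ can be chosen in $M_4(\NN)$.
\end{lemma}

\begin{proof}
By Theorem \ref{generator}, $\NN$ is generated by self-adjoint contractions $a_1$ and $a_2$. Consider the $C^*$-algebra
$$\CC=\{(y_k)\in\ell^\infty(\NN^\w): \|y_ka_j-a_jy_k\|\to0 \text{ for } j=1,2\}.$$

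We first show that $\CC$ has a character. For every $\e>0$ there is $\delta>0$ with the following property: if $x,y\in\NN$ are contractions with $\|[x,a_j]\|_2<\delta$ and $\|[y,a_j]\|_2<\delta$ for $j=1,2$, then $\|[x,y]\|_2\leq\e$. Indeed, a sequence of counterexamples would give two noncommuting elements of $\{a_1,a_2\}'\cap\NN^\w=\NN'\cap\NN^\w$, contrary to Theorem \ref{mcduff}.

Contractions in $\NN^\w$ are represented by sequences of contractions in $\NN$, so the same property holds for $x,y\in\NN^\w$. Hence every commutator in $\CC$ lies in the proper closed ideal of sequences with $\|y_k\|_2\to0$. The quotient by this ideal is a nonzero commutative unital $C^*$-algebra, so $\CC$ has a character.

Next we define $G_k$. In $M_4(\NN)$, with rows and columns indexed by $0,1,2,3$, let
$$C_k=\begin{pmatrix}1&0&0&0\\-k&k&0&0\\k^2(a_1-1)&-k^2a_1&k^2&0\\k^2(a_2-1)&-k^2a_2&0&k^2\end{pmatrix},\qquad
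C_k^{-1}=\begin{pmatrix}1&0&0&0\\1&k^{-1}&0&0\\1&k^{-1}a_1&k^{-2}&0\\1&k^{-1}a_2&0&k^{-2}\end{pmatrix}.$$
Let $G_k$ be the element $C_k\diag(0,1,2,3)C_k^{-1}$ divided by its norm.

If $Y\in M_4(\NN^\w)$ commutes with $G_k$, then $Y=C_k\diag(y_0,y_1,y_2,y_3)C_k^{-1}$ with $y_i\in\NN^\w$. Multiplying out, we find for $j=1,2$ that
\begin{align*}
Y_{00}&=y_0, & Y_{j+1,0}&=k^2\big(y_{j+1}-y_0-a_j(y_1-y_0)\big),\\
Y_{10}&=k(y_1-y_0), & Y_{j+1,1}&=k(y_{j+1}a_j-a_jy_1).
\end{align*}
In particular, $Y\mapsto Y_{00}$ is a unital homomorphism on the commutant of $G_k$. Every entry has norm at most $\|Y\|$, so
$$\|y_1-y_0\|\leq\frac{\|Y\|}{k},\qquad \|y_{j+1}-y_0\|\leq\frac{2\|Y\|}{k},\qquad \|y_{j+1}a_j-a_jy_1\|\leq\frac{\|Y\|}{k}.$$
From the identity
$$y_0a_j-a_jy_0=(y_0-y_{j+1})a_j+(y_{j+1}a_j-a_jy_1)+a_j(y_1-y_0)$$
we conclude that $\|[Y_{00},a_j]\|\leq4\|Y\|/k$.

Thus $(Y_k)\mapsto((Y_k)_{00})$ is a unital homomorphism from the algebra $\B$ of Definition \ref{def-fiber} into $\CC$. Composing it with a character of $\CC$ finishes the proof.
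\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
$(i)\Rightarrow(ii)$ Write $\M\cong\M\,\overline{\otimes}\,\RR$, with $\RR$ an infinite tensor product of copies of $M_2$. Any finite subset of $\M$ commutes with a sufficiently distant copy of $M_2$, up to an arbitrarily small error in $\|\cdot\|_2$. Apply this at each index of a finite family of representing sequences, with errors tending to zero. It follows that every finite subset of $\M^\w$ commutes exactly with some system of $2\times2$ matrix units $e_{ij}\in\M^\w$ with $e_{11}+e_{22}=1$.

Now let $W\in M_2(\M^\w)$ be invertible with $W(T\oplus T)=(S\oplus S)W$. Then $W_{ij}T=SW_{ij}$ for all $i,j$. Choose matrix units $e_{ij}$ that commute with $T$, $S$ and the entries of $W$ and $W^{-1}$. The element
$$X=\sum_{i,j}W_{ij}e_{ij}$$
has inverse $\sum_{i,j}(W^{-1})_{ij}e_{ij}$ and satisfies $XT=SX$.

$(ii)\Rightarrow(iii)$ This is trivial.

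$(iii)\Rightarrow(i)$ Suppose that $\M$ is not McDuff. Choose pairwise orthogonal projections $q_n\in\M$ with $\tau(q_n)=2^{-n}$. Write $q_n$ as a sum of $4n$ equivalent projections, and let $\NN_n$ be the corner of one of them. Since $\M$ is a matrix algebra over $\NN_n$, the factor $\NN_n$ is not McDuff. Moreover,
$$q_n\M^\w q_n\cong M_n\big(M_4(\NN_n^\w)\big).$$
By Lemma \ref{nonmcduff}, Theorem \ref{realization} applies to $\M^\w$.

Let $Z$ be the real projective space of dimension three, so that $H^2(Z,\Z)=\Z/2\Z$. Let $J$ be the nontrivial complex line bundle over $Z$ and $J'$ the trivial one. Then $J\oplus J\cong J'\oplus J'$, because both have rank $2$ and zero first Chern class. By Theorem \ref{realization}, $T_J$ and $T_{J'}$ are not similar in $\M^\w$.

All the matrix units and all the elements $G_k$ used in the construction belong to $\M$. So \eqref{def-T} shows that $T_J,T_{J'}\in\M$. Likewise, the similarity \eqref{def-X} between $T_J\oplus T_J$ and $T_{J'}\oplus T_{J'}$ lies in $M_2(\M)$. Hence (iii) fails.
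\end{proof}

\begin{remark}
Theorem \ref{generator} was used only in the implication $(iii)\Rightarrow(i)$, and only for corners of $\M$. If $\M$ has a Cartan subalgebra, so do its corners, and the required generation result is due to Popa \cite{P}.
\end{remark}

\begin{corollary}
The ultrapower $\RR^\w$ of the hyperfinite $\mathrm{II}_1$ factor has the Kaplansky property, while $\RR$ itself does not.
\end{corollary}

\end{document}
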